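\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
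\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\title{\textbf{Curvature, Transport Stability\\ and Proximal Contraction}\\[8pt]
\Large Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the curvature condition under which optimal transport is
Lipschitz stable uniformly in the dimension. On a closed weighted
Riemannian manifold it asks for nonnegative cross-curvature and for
$\kappa$-strong log-concavity of the reference measure in every normal
chart. We prove that it is equivalent, with the same $\kappa$, to each
of three properties of the powers of the manifold: convexity of entropy
along generalized geodesics, an entropy--cost inequality for one proximal
step and, when $\kappa>0$, stability of Kantorovich potentials with
Lipschitz constant $\kappa^{-1/2}$. At $\kappa=0$ it characterizes
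nonexpansiveness of all entropy steps on all powers. This gives a
counterpart of the von Renesse--Sturm theorem for the
Jordan--Kinderlehrer--Otto scheme. In Euclidean space, a source has
uniformly stable Brenier potentials on its powers only if it is strongly
log-concave.

\smallskip
For a single log-concave source on $\R^d$ we compute the stability
constant of Brenier potentials up to a universal factor. It is the
largest standard deviation of a coordinate after conditioning on a convex
set. In particular, the constant is finite precisely when the
restrictions of the density to lines have uniformly bounded variance.

\medskip
\noindent\textit{Keywords.} Optimal transport, cross-curvature,
Wasserstein proximal maps, Kantorovich potentials, log-concave measures.

\smallskip
\noindent\textit{2020 Mathematics Subject Classification.}
Primary 49Q22. Secondary 53C21, 47H09, 60E15.
\end{abstract}

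\part{The Cross-Curvature Condition}

\section{Introduction}
Which bound on curvature makes optimal transport stable? For the heat
flow the corresponding question has a complete answer. Von Renesse and
Sturm~\cite{vRS} showed that a lower bound on Ricci curvature is
equivalent to a convexity bound for entropy along Wasserstein geodesics
and to a contraction estimate in $W_2$. Wang~\cite{Wang} added to this
list a bound for the relative entropy of two solutions in terms of the
distance between their data. We look for the condition that plays the
same role for two maps defined by transport itself.

Let $M$ be a closed connected Riemannian manifold, let $m=e^{-V}\vol$ be
a probability measure with $V$ smooth, and put $c=\dist^2/2$. Write
$\Ent_m(\sigma)$ for the entropy of $\sigma$ relative to $m$. The first
map is the step of Jordan, Kinderlehrer and Otto~\cite{JKO},
\[
 J_\tau\mu=\argmin_\sigma F_\mu(\sigma),\qquad
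 F_\mu(\sigma)=\Ent_m(\sigma)+\frac1{2\tau}W_2^2(\sigma,\mu).
\]
The second sends a target $\mu$ to the Kantorovich potential $u_\mu$,
for which $x\mapsto\exp_x(-\nabla u_\mu(x))$ is the optimal map from $m$
to $\mu$.

In Euclidean space, log-concavity of $m$ controls both maps. Han and
Zhu~\cite{HZ} proved nonexpansiveness of entropy steps by a coupled
Bochner identity. The paper~\cite{Contr} treats all energies convex along
generalized geodesics, after partial results in~\cite{CC,DFN}. For
$\kappa$-strongly log-concave $m$, Letrouit and
Manole~\cite[Theorem~1.1]{LM} and Ruan~\cite{Ruan} proved that
\begin{equation}\label{eq:stab}
 \Var_m(u_\mu-u_\nu)\le\kappa^{-1}W_2^2(\mu,\nu).
\end{equation}
On a general manifold the potentials are H\"older
continuous~\cite{KLM}. Ricci curvature does not supply the missing
hypothesis, since every sufficiently small entropy step on a nonflat
Ricci-flat manifold expands some distance~\cite[Theorem~10.1]{HZ}.

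To find the right hypothesis, consider targets concentrated near one
point $y$. To leading order they see the source through normal
coordinates at $y$. Let $K_y$ be the set of $p\in T_yM$ with
$\dist(y,\exp_yp)=|p|$, and let $I_y$ be its interior. The map $\exp_y$
is a diffeomorphism from $I_y$ onto a set of full measure. Put
\[
 m_y(p)=e^{-V(\exp_yp)}\,|\det\D_p\exp_y|,\qquad
 h_{y,y'}(p)=\tfrac12|p|^2-c(\exp_yp,y').
\]
The first function is the density of $m$ in this chart. On $K_y$, the
second compares the costs of sending a point to $y$ and to $y'$.

\begin{definition}
For $\kappa\in\R$, the pair $(M,m)$ satisfies $\CC(\kappa)$ if, for all
$y,y'\in M$,
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $K_y$ is convex and $h_{y,y'}$ is convex on $K_y$;
\item $-\log m_y(p)-\kappa|p|^2/2$ is convex on $I_y$.
\end{enumerate}
\end{definition}

Condition~(a) is the global form of nonnegative cross-curvature, the
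strengthening of the Ma--Trudinger--Wang condition studied by Kim and
McCann~\cite{KM}; see also~\cite{FKM,LTV}. The global support theorem
of~\cite{OpenAIMTW}, applied to $M\times M$, shows that it follows from
the sign of the cross-curvature tensor. We shall not need this fact.
In $\R^d$ the functions $h_{y,y'}$ are affine, and (b) is strong
log-concavity. On a manifold, (b) at $p=0$ reads
$\nabla^2V+\frac13\Ric\succeq\kappa$.

\subsection{Transport stability on a weighted manifold}
Let $\beta\ll\vol$, and let $\exp(\xi_0)$ and $\exp(\xi_1)$ be the
optimal maps from $\beta$ to $\sigma_0$ and $\sigma_1$, where
$\xi_i(y)\in K_y$. As in~\cite{AGS}, the generalized geodesic with base
$\beta$ is $\sigma_s=\exp((1-s)\xi_0+s\xi_1)_\#\beta$. We say that
entropy is $\kappa$-convex along generalized geodesics if one always has
\begin{equation}\label{eq:convex}
 \Ent_m(\sigma_s)\le(1-s)\Ent_m(\sigma_0)+s\Ent_m(\sigma_1)
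 -\frac\kappa2s(1-s)\|\xi_0-\xi_1\|_{L^2(\beta)}^2 .
\end{equation}
A property holds \emph{on every power} if it holds on
$(M^k,m^{\otimes k})$, with the product metric, for all $k\ge1$.

\begin{theorem}\label{thm:main}
Fix $\kappa\in\R$ and $\tau>0$ with $1+\kappa\tau>0$. The following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $(M,m)$ satisfies $\CC(\kappa)$.
\item On every power, entropy is $\kappa$-convex along generalized
geodesics.
\item On every power, all probability measures $\mu,\nu$ satisfy
\begin{equation}\label{eq:entcost}
 \Ent_{J_\tau\nu}(J_\tau\mu)\le\frac{W_2^2(\mu,\nu)}{2\tau(1+\kappa\tau)} .
\end{equation}
\end{enumerate}
If $\kappa>0$, they are also equivalent to
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,start=4]
\item On every power, \eqref{eq:stab} holds for all $\mu,\nu$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:entcost} at one step size implies it at every admissible
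step size. It also connects our two maps. The density of $J_\tau\mu$ is
proportional to $e^{-u/\tau}$ for a transport potential $u$, so
\eqref{eq:stab} is the limit of \eqref{eq:entcost} as $\tau\to\infty$.

The unit sphere $S^n$, $n\ge2$, satisfies (a) by~\cite{KM}. For its
uniform measure, $m_y$ is proportional to
\[
 \Bigl(\frac{\sin|p|}{|p|}\Bigr)^{n-1}
 =\prod_{j\ge1}\Bigl(1-\frac{|p|^2}{\pi^2j^2}\Bigr)^{n-1}.
\]
The best $\kappa$ is therefore $(n-1)\sum_j2/(\pi^2j^2)=(n-1)/3$. Hence
$3/(n-1)$ is the least coefficient in \eqref{eq:stab} that is valid on
all powers of $S^n$, although each has Poincar\'e constant $1/n$.

The implication from (i) to (ii) extends Sei's Jacobian inequality on the
sphere~\cite{Sei}. Its proof uses the convexity of the class of
potentials found by Figalli, Kim and McCann~\cite{FKM}. Most of our work
concerns the converse implications. If (a) fails, an atom of a suitable
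target on $M^3$ receives mass from two separated regions. After splitting
this atom, a change of size $\eps^{3/2}$ in the target produces a change
of size $\eps$ in the potential. To recover (b), we show that stability
gives a Poincar\'e-type inequality on each line in a normal chart. On a
high power, such a line detects the Hessian of $-\log m_y$ at a single
point. Gozlan's characterization of Talagrand's inequality by
dimension-free concentration~\cite{Gozlan} is a model for this use of
powers.

\subsection{The curvature criterion for proximal contraction}
Write $L_k(\tau)\in[0,\infty]$ for the Lipschitz constant of $J_\tau$ in
$W_2$ on the $k$-th power.

\begin{theorem}\label{thm:contraction}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $(M,m)$ satisfies $\CC(0)$.
\item $L_k(\tau)\le1$ for all $k\ge1$ and $\tau>0$.
\item $\sup_kL_k(\tau)<\infty$ for each $\tau>0$.
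\end{enumerate}
More precisely, $\CC(\kappa)$ implies $L_k(\tau)\le(1+\kappa\tau)^{-1}$
whenever $1+\kappa\tau>0$. If $\CC(-1/\tau)$ fails, there is $\gamma>0$
such that $L_{2k}(\tau)\ge e^{\gamma k}$ for all large $k$.
\end{theorem}

Condition~(a) implies nonnegative sectional curvature~\cite{Loeper},
which on a Ricci-flat manifold means flatness. This agrees with the
theorem of Han and Zhu. Their result requires only one copy of the
manifold. Ours covers all closed weighted manifolds but uses the powers,
and we do not characterize nonexpansiveness on $M$ alone. For the heat
flow this distinction does not arise, since a Ricci bound passes to
products.

Han and Zhu also ask in~\cite[Section~1]{HZ} whether their Poincar\'e
bound along Wasserstein geodesics extends to manifolds. It does under the
same curvature condition. We prove the stronger Talagrand form, using the
Euclidean coupling of Gozlan, Malamut and Waldspurger as presented
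in~\cite[Section~11]{HZ}.

\begin{corollary}\label{cor:interp}
Suppose $(M,m_i)$ satisfies $\CC(\kappa_i)$ with $\kappa_i>0$ for
$i=0,1$, and let $(\mu_t)$ be the geodesic from $m_0$ to $m_1$. Then every
probability measure $\sigma$ satisfies
\[
 W_2^2(\sigma,\mu_t)\le
 2\Bigl(\frac{1-t}{\sqrt{\kappa_0}}+\frac t{\sqrt{\kappa_1}}\Bigr)^2
 \Ent_{\mu_t}(\sigma).
\]
\end{corollary}

\subsection{Euclidean sources with stable Brenier potentials}
Let $\rho$ be an absolutely continuous probability measure on $\R^d$
with finite second moment. Let $S(\rho)\in[0,\infty]$ be the least
constant such that
\[
 \Var_\rho(\Phi_0-\Phi_1)\le
 S(\rho)^2\,W_2^2\bigl((\nabla\Phi_0)_\#\rho,(\nabla\Phi_1)_\#\rho\bigr)
\]
for all convex $\Phi_i$ that are finite $\rho$-a.e.\ and have gradient in
$L^2(\rho)$. The Euclidean form of Theorem~\ref{thm:main} requires no
regularity of the density. It is a converse to the theorem of Letrouit
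and Manole.

\begin{theorem}\label{thm:euclid}
For $\kappa>0$, one has $\sup_kS(\rho^{\otimes k})\le\kappa^{-1/2}$ if
and only if $\rho$ is $\kappa$-strongly log-concave.
\end{theorem}

What happens without powers? The constant is finite for the uniform
measure on a convex body~\cite{OpenAIBrenier}, and for every compactly
supported log-concave measure~\cite[Theorem~1.4]{LM}. It is infinite for
some log-concave measures, because an unconditional stable source must
satisfy directional Poincar\'e inequalities~\cite[Theorem~1.2 and
Corollary~1.3]{LM}. Han and Zhu~\cite[Theorem~1.3]{HZ} express $S(\rho)$
as a supremum of operator norms over all convex potentials. For
log-concave sources we evaluate this supremum up to a universal factor.

Write $\rho_C=\rho|_C/\rho(C)$ and define
\[
 \Lambda(\rho)=\sup\bigl\{\|\Cov(\rho_C)\|_{\mathrm{op}}^{1/2}:
 C\subseteq\R^d\text{ convex},\ \rho(C)>0\bigr\}.
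\]
For log-concave $\rho$, restrict its density to a line meeting the
interior of the support and normalize. Let $\ell(\rho)$ be the supremum
of the resulting standard deviations.

\begin{theorem}\label{thm:logconcave}
For every $d\ge1$ and every log-concave probability density $\rho$ on
$\R^d$,
\[
 \Lambda(\rho)\le S(\rho)\le60\,\Lambda(\rho),\qquad
 \ell(\rho)\le S(\rho)\le120\sqrt d\,\ell(\rho).
\]
In particular, $S(\rho)<\infty$ if and only if the restrictions of $\rho$
to lines have uniformly bounded variance.
\end{theorem}

The Kannan--Lov\'asz--Simonovits conjecture~\cite{KLS}, now a
theorem~\cite{BKL}, says that the Poincar\'e constant of a log-concave
measure is comparable to $\|\Cov(\rho)\|_{\mathrm{op}}$.
Theorem~\ref{thm:logconcave} is the corresponding statement for the
stronger Brenier inequality. Linear functions again determine the
constant, provided that they are tested on every convex restriction. The
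proof does not use that conjecture. We construct from the potential of
$\rho$ a bounded weight whose concavity replaces the missing curvature in
the Bochner identity. The order $\sqrt d$ in the second estimate is
optimal (Example~\ref{ex:sharp}).

\subsection*{Reading guide}
Section~\ref{sec:potentials} collects the facts about potentials and
proves convexity along generalized geodesics. Section~\ref{sec:suff}
derives the estimates from $\CC(\kappa)$, and Section~\ref{sec:nec}
recovers the condition from each of them. Part~III treats Euclidean
sources and can be read independently.

\section{Potentials and generalized geodesics}\label{sec:potentials}
Everything in this section applies to $M$ and to each of its powers.
The squared distance is uniformly semiconcave, so
\begin{equation}\label{eq:semiconcave}
 c(\exp_yp,\exp_yw)\le\tfrac12|p|^2-p\cdot w+C|w|^2\qquad(p\in K_y).
\end{equation}
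It is smooth off the cut locus. If $A_y(p)$ denotes the Hessian of
$c(\exp_yp,\cdot)$ at $y$, then, locally uniformly for $p\in I_y$,
\begin{equation}\label{eq:expansion}
 h_{y,\exp_yw}(p)=p\cdot w-\tfrac12A_y(p)[w,w]+O(|w|^3).
\end{equation}

\subsection{The potential of an entropy step}
A \emph{potential} is a function
$u(x)=\varphi^c(x)=\min_{y\in Y}\{c(x,y)+\varphi(y)\}$, with $Y$ compact
and $\varphi$ continuous. Potentials are uniformly Lipschitz and
semiconcave, and their class is closed under uniform convergence. Where
$u$ is differentiable, the minimizer is unique and equals
$T_u(x)=\exp_x(-\nabla u(x))$. By McCann's theorem~\cite{McCann}, the
optimal maps from an absolutely continuous measure are unique and are
precisely the maps $T_u$.

For $0<\tau\le\infty$ let $\rho_u$ be the probability measure
proportional to $e^{-u/\tau}m$. The value $\tau=\infty$ gives $\rho_u=m$
and allows us to treat the two maps of the introduction together.

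\begin{lemma}\label{lem:euler}
For each $\mu$ and $0<\tau\le\infty$ there is a potential $u$, unique up
to a constant, with $(T_u)_\#\rho_u=\mu$. One can take
$Y=\operatorname{supp}\mu$, and $u$ depends continuously on $(\mu,\tau)$
in the uniform norm modulo constants. If $\tau<\infty$, then
$\rho_u=J_\tau\mu$ and
\begin{equation}\label{eq:gapentropy}
 F_\mu(\sigma)-F_\mu(\rho_u)\ge\Ent_{\rho_u}(\sigma)
 \qquad\text{for every }\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Maximize $-\tau\log\int e^{-\varphi^c/\tau}\dd m-\int\varphi\dd\mu$ over
$\varphi\in C(\operatorname{supp}\mu)$, reading the first term as
$\int\varphi^c\dd m$ if $\tau=\infty$. Replacing $\varphi$ by
$\max_x\{\varphi^c(x)-c(x,\cdot)\}$ decreases $\varphi$ and preserves
$\varphi^c$. We may thus restrict to uniformly Lipschitz functions, and a
maximizer exists. The first variation in a direction $\psi$ gives
$\int\psi\circ T_u\dd\rho_u=\int\psi\dd\mu$.

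Let $u=\varphi^c$ be any solution with $\tau<\infty$. We have
$u(x)-\varphi(y)\le c(x,y)$, with equality on the graph of $T_u$. Hence
\[
 F_\mu(\sigma)\ge\Ent_m(\sigma)
 +\frac1\tau\Bigl(\int u\dd\sigma-\int\varphi\dd\mu\Bigr)
 =\Ent_{\rho_u}(\sigma)+F_\mu(\rho_u).
\]
This identifies $\rho_u$ as the unique minimizer and determines $u$ up to
a constant. For $\tau=\infty$, uniqueness follows from McCann's theorem
and connectedness. Finally, the gradients of uniformly convergent
potentials converge almost everywhere. Every limit of solutions therefore
solves the limiting problem, and compactness gives continuity.
\end{proof}

We call $\mu=(T_u)_\#\rho_u$ the \emph{input} of $u$. For two potentials
and $Z=(u_0-u_1)/\tau$,
\begin{equation}\label{eq:entvar}
 \Ent_{\rho_{u_1}}(\rho_{u_0})
 =\log\int e^Z\dd\rho_{u_0}-\int Z\dd\rho_{u_0}
 =\bigl(\tfrac12+o(1)\bigr)\Var_{\rho_{u_0}}Z
\end{equation}
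as the oscillation of $Z$ tends to zero.

\subsection{Convexity of entropy}
We use the following results of Cordero-Erausquin, McCann and
Schmuckenschl\"ager~\cite[Proposition~4.1 and Theorem~4.2]{CMS}. At
almost every $y$, a potential $u$ has a Hessian, the vector
$\xi=-\nabla u(y)$ lies in $I_y$, and $H=A_y(\xi)-\nabla^2u(y)$ is
nonnegative. At such a point $T_u$ is differentiable, with differential
$(\D_\xi\exp_y)H$. If $\beta=b\vol$ and $\sigma=(T_u)_\#\beta\ll\vol$,
then $\beta$-almost everywhere $H\succ0$ and
\begin{equation}\label{eq:jacobian}
 \frac{\mathrm d\sigma}{\mathrm dm}(T_u(y))=\frac{b(y)}{m_y(\xi)\det H}.
\end{equation}

\begin{proposition}\label{prop:convex}
Condition $\CC(\kappa)$ passes to every power and implies
\eqref{eq:convex}. Moreover,
\begin{equation}\label{eq:toponogov}
 \dist(\exp_yp,\exp_yq)\le|p-q|\qquad(p,q\in K_y).
\end{equation}
\end{proposition}

\begin{proof}
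On a product, $K_y$ and $m_y$ are products and $h_{y,y'}$ is a sum. This
proves the first assertion.

For \eqref{eq:convex} we may assume that both endpoints have finite
entropy. Write $\xi_i=-\nabla u_i$, and let $u_s$ and $\xi_s$ be the
linear interpolations. For almost every $y$, every $y'$ and $i=0,1$,
\[
 u_i(y')-u_i(y)\le c(y',\exp_y\xi_i)-c(y,\exp_y\xi_i)
 =-h_{y,y'}(\xi_i(y)).
\]
By (a), $\xi_s(y)\in K_y$ and the same inequality holds for $u_s$ and
$\xi_s$. Thus $u_s$ is touched from above on a dense set by functions
$c(\cdot,x)+\mathrm{const}$. It is therefore a potential, and
$T_{u_s}=\exp(\xi_s)$.

Apply (a) to $h_{y,\exp_yw}$ and let $w\to0$ in \eqref{eq:expansion}.
This shows that $A_y$ is concave on $I_y$. Consequently
$H_s\succeq(1-s)H_0+sH_1\succ0$ at $\beta$-almost every point. The
differential of $T_{u_s}$ is then invertible $\beta$-a.e., so
$\sigma_s\ll\vol$ by the area formula. Take logarithms in
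\eqref{eq:jacobian} at times $0$, $s$ and $1$. Condition~(b) and the
monotonicity and concavity of $\log\det$ give \eqref{eq:convex} after
integration against $\beta$.

Finally take $y'=\exp_yq$ and $h=h_{y,y'}$. By \eqref{eq:semiconcave},
$h(sp)\ge h(0)+s\,p\cdot q-O(s^2)$. Convexity gives
$h(p)\ge-|q|^2/2+p\cdot q$, which is \eqref{eq:toponogov}.
\end{proof}

\part{Proximal Maps on Manifolds}

\section{Estimates from the curvature condition}\label{sec:suff}
We avoid differentiating the minimizer, whose regularity near the cut
locus is delicate. Instead we keep one output fixed and follow its excess
energy as the input moves. The contraction estimate obtained in this way
is the Riemannian form of the Euclidean theorem in~\cite{Contr}. The same
excess also bounds the relative entropy. Throughout this part put
\[
 \lambda=\kappa+1/\tau .
\]

\begin{proposition}\label{prop:gap}
Suppose \eqref{eq:convex} holds and $\lambda>0$. Then \eqref{eq:entcost}
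holds. If \eqref{eq:toponogov} holds as well, then $J_\tau$ is
$(1+\kappa\tau)^{-1}$-Lipschitz. If $\kappa>0$, then \eqref{eq:convex}
also implies \eqref{eq:stab}.
\end{proposition}

\begin{proof}
Let $\beta\ll\vol$, and let $\exp(\xi_0)$ and $\exp(\xi_1)$ transport
$\beta$ optimally to $J_\tau\beta$ and to a measure $\sigma$ of finite
entropy. Along the generalized geodesic,
$W_2^2(\beta,\sigma_s)\le\|\xi_s\|^2_{L^2(\beta)}$, with equality at the
endpoints. Together with \eqref{eq:convex} this gives
\[
 F_\beta(\sigma_s)\le(1-s)F_\beta(J_\tau\beta)+sF_\beta(\sigma)
 -\frac\lambda2s(1-s)\|\xi_0-\xi_1\|_{L^2(\beta)}^2 .
\]
Use minimality of $J_\tau\beta$, divide by $s$ and let $s\downarrow0$ to
obtain
\begin{equation}\label{eq:growth}
 F_\beta(\sigma)-F_\beta(J_\tau\beta)
 \ge\frac\lambda2\|\xi_0-\xi_1\|_{L^2(\beta)}^2 .
\end{equation}

By the continuity in Lemma~\ref{lem:euler} we may assume that
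$\mu,\nu\ll\vol$. Let $\gamma$ be a random minimizing geodesic whose
laws $\mu_r$ form the Wasserstein geodesic from $\mu$ to $\nu$. These
laws are absolutely continuous~\cite[Section~5]{CMS}, and
$\E|\dot\gamma_r|^2=W^2$ with $W=W_2(\mu,\nu)$. Put $\sigma=J_\tau\mu$
and
\[
 G(r)=F_{\mu_r}(\sigma)-\min F_{\mu_r}.
\]
Both terms are Lipschitz in $r$, and $G(0)=0$. Fix $r\in(0,1)$ at which
both are differentiable, and take $\xi_0,\xi_1$ as above for
$\beta=\mu_r$. Coupling $\gamma_{r+h}$ with $\exp_{\gamma_r}\xi_1$ and
using \eqref{eq:semiconcave} gives, for both signs of $h$,
\[
 F_{\mu_{r+h}}(\sigma)\le F_{\mu_r}(\sigma)
 -\frac h\tau\,\E[\dot\gamma_r\cdot\xi_1(\gamma_r)]+O(h^2).
\]
The competitor $J_\tau\mu_r$ gives the same bound for the minimum, with
$\xi_0$ in place of $\xi_1$. These bounds identify the two derivatives.
By \eqref{eq:growth},
\[
 G'(r)=\frac1\tau\,\E[\dot\gamma_r\cdot(\xi_0-\xi_1)(\gamma_r)]
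 \le\frac W\tau\sqrt{\frac{2G(r)}\lambda}.
\]
Integrating the derivative of $\sqrt{G+\eps}$ and letting
$\eps\downarrow0$ yields $G(1)\le W^2/(2\tau^2\lambda)$. Now
\eqref{eq:gapentropy} gives \eqref{eq:entcost}. By \eqref{eq:toponogov}
and \eqref{eq:growth} at $r=1$, we also have
$W_2(J_\tau\mu,J_\tau\nu)\le W/(\tau\lambda)$.

If $\kappa>0$, multiply \eqref{eq:entcost} by $2\tau^2$ and let
$\tau\to\infty$. The potentials converge uniformly to $u_\mu$ and $u_\nu$
by Lemma~\ref{lem:euler}, so \eqref{eq:entvar} gives \eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interp}]
Write $\log_y$ for the inverse of $\exp_y$ on $I_y$, and $Z_t(x,y)$ for
the point at time $t$ on the geodesic from $x$ to $y$. Let $T$ be the
optimal map from $m_0$ to $m_1$. Suppose $\sigma=f\mu_t$ has finite
relative entropy $E$, and put $\nu_0=f(Z_t(\cdot,T))m_0$ and
$\nu_1=T_\#\nu_0$. Then $\Ent_{m_i}(\nu_i)\le E$ for $i=0,1$.

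Let $(x,y)$ be an optimal coupling of $m_0$ and $m_1$. Let $x'$ be the
image of $y$ under the optimal map from $m_1$ to $\nu_0$, and put
$y'=T(x')$. Apply \eqref{eq:growth} with $\tau=\infty$, first for the
reference $m_0$ and base $m_1$, then for the reference $m_1$ and base
$\nu_0$. We obtain
\[
 \E|\log_yx-\log_yx'|^2\le2E/\kappa_0,\qquad
 \E|\log_{x'}y-\log_{x'}y'|^2\le2E/\kappa_1 .
\]
The points $Z_t(x,y)$ and $Z_t(x',y')$ have laws $\mu_t$ and $\sigma$.
Comparing each with $Z_t(x',y)$ by \eqref{eq:toponogov} bounds their
distance by $(1-t)|\log_yx-\log_yx'|+t|\log_{x'}y-\log_{x'}y'|$.
Minkowski's inequality completes the proof.
\end{proof}

\section{Recovering the curvature condition}\label{sec:nec}
The two parts of $\CC(\kappa)$ are detected by different inputs. For (a)
we use finitely many atoms. For (b) we use measures concentrated near a
single point.

\subsection{A cell with two components}
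Loeper~\cite{Loeper} used disconnected contact sets to construct
discontinuous optimal maps, and Kim and McCann~\cite{KM} observed that
products turn negative cross-curvature into a failure of his condition.
We use such a set to disprove Lipschitz bounds. The gap between its
components plays the role of the gap in a nonconvex support
in~\cite[Theorem~6.7]{HZ}.

We need an estimate for the volume near a tie. For $z\ne z'$ put
$f=c(\cdot,z)-c(\cdot,z')$. Then
\begin{equation}\label{eq:ties}
 \vol\{|f-a|\le B\}\le CB/\dist(z,z')^2\qquad(a\in\R,\ B>0).
\end{equation}
Indeed, $z=\exp_x(-\nabla_xc(x,z))$ for almost every $x$, so
$|\nabla f|\ge\dist(z,z')/C$. By semiconcavity, $\Delta f$ is a measure
of uniformly bounded total variation. Testing it with the truncation of
$f-a$ to $[-B,B]$ gives \eqref{eq:ties}.

\begin{proposition}\label{prop:cell}
Suppose \textup{(a)} fails, and fix $k\ge3$ and $0<\tau\le\infty$. There
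are constants $c_0,C>0$ with the following property. For every small
$\eps>0$ there are potentials $u_0,u_1$ on $M^k$ whose inputs are at
distance at most $C\eps^{3/2}$, while
$\Var_{m^{\otimes k}}(u_0-u_1)\ge c_0\eps^2$. If $\tau<\infty$, then also
\[
 W_2(\rho_{u_0},\rho_{u_1})\ge c_0\eps,\qquad
 \Ent_{\rho_{u_1}}(\rho_{u_0})\ge c_0\eps^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Construction of the cell.}
Since $K_y$ is the closure of $I_y$, there are $y,y'\in M$ and
$p_\pm\in I_y$, with midpoint $\bar p$, such that $h=h_{y,y'}$ satisfies
\[
 h(p_+)+h(p_-)<a<2h(\bar p)
\]
for some $a$. If $K_y$ is not convex, we take $\bar p\notin K_y$ and
$y'=y$, since $h_{y,y}$ vanishes on $K_y$ and is positive outside it.
Put $e=(p_+-p_-)/2$, and choose $e'\ne0$ with $B(0,3|e'|)\subset I_y$.
On $M^k$ consider the points $o=(y,\dots,y)$ and
$o'=(y',y',y,\dots,y)$. In the tangent space at $o$ take the segment
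\[
 P(s)=(\bar p+se,\ \bar p-se,\ se',\ 0,\dots,0),\qquad|s|\le1 .
\]
Choose $0<s_0<1$ and $0<\delta<s_0|e'|/2$ so that $h(P_1)+h(P_2)>a$
whenever $P$ is within $\delta$ of $P([-s_0,s_0])$. Take a polytope
$\bigcap_i\{P\cdot\eta_i<\alpha_i\}$, with distinct unit normals, that
contains the whole segment and has closure in its open
$\delta$-neighborhood. For small fixed $r>0$ put
\[
 u=\min\bigl\{c(\cdot,o),\ c(\cdot,o')+a,\
 \min_i\bigl(c(\cdot,\exp_o(r\eta_i))+r\alpha_i\bigr)\bigr\}.
\]

Suppose $x=\exp_oP$, $P\in K_o$, belongs to the closed cell
$\{u=c(\cdot,o)\}$. Then $h(P_1)+h(P_2)\le a$, and
\eqref{eq:semiconcave} gives $P\cdot\eta_i\le\alpha_i+Cr$. Thus $P$ is
within $\delta$ of some $P(s)$ with $|s|>s_0$. It follows that the cell
has a compact neighborhood $O$ on which $\zeta(x)=e'\cdot\log_yx_3$ is
smooth and $|\zeta|\ge\theta>0$. Write $O_\pm=O\cap\{\pm\zeta>0\}$.
By \eqref{eq:expansion}, the branch $c(\cdot,o)$ is strictly minimal at
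the points $x_\pm=\exp_oP(\pm1)\in O_\pm$.

Discard the branches that are nowhere strictly minimal. Ties have measure
zero, so $u$ is unchanged. Call the remaining sites other than $o$ the
outer sites. For each of them fix a closed ball on which its branch is
strictly minimal. Fix also closed balls about $x_\pm$ in $O_\pm$ on which
$c(\cdot,o)$ is strictly minimal.

\emph{Step 2. Splitting the atom.}
Let $o_\pm$ be obtained from $o$ by moving its third coordinate to
$\exp_y(\pm\eps e')$. On $O$,
\begin{equation}\label{eq:split}
 c(x,o_-)-c(x,o_+)=2\eps\zeta(x)+O(\eps^2).
\end{equation}
Define $u_0$ by replacing the branch $c(\cdot,o)$ of $u$ with the two
branches $c(\cdot,o_\pm)$, and let $\mu_0$ be its input. The masses of
all its atoms are bounded below independently of $\eps$. For
$0\le t\le\eps$ put
\[
 \mu_t=\mu_0+t(\delta_{o_+}-\delta_{o_-}),\qquad
 W_2(\mu_t,\mu_0)\le2|e'|\eps^{3/2}.
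\]
The potential of $\mu_t$ is obtained by adding a constant $b_j$ to each
branch of $u_0$. Normalize by $\min_jb_j=0$, and put $B(t)=\max_jb_j$.
Every cell is nonempty, so Lemma~\ref{lem:euler} shows that $B$ is
continuous with $B(0)=0$.

Suppose $B(t)\le\theta\eps$. For small $\eps$, the cells of $o_\pm$ for
both potentials lie in $O$, and \eqref{eq:split} places them in $O_\pm$.
In particular these two cells exchange no points. A point entering or
leaving the cell of $o_+$ is therefore within $B(t)$ of a tie between
$o_+$ and an outer site. By \eqref{eq:ties} such points have volume
$O(B(t))$. The two source densities are uniformly bounded and their ratio
lies between $e^{-B(t)/\tau}$ and $e^{B(t)/\tau}$. Since the mass at
$o_+$ has increased by $t$, we conclude that
\[
 t\le C_1B(t),
\]
with $C_1$ independent of $\eps$.

\emph{Step 3. Comparison of the outputs.}
Put $\theta_1=\min\{\theta,1/(2C_1)\}$. Step~2 excludes
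$B(\eps)\le\theta_1\eps$, so there is $t\in(0,\eps)$ with
$B(t)=\theta_1\eps$. Let $u_1$ be the potential of this $\mu_t$. Each
fixed ball lies in the corresponding cell for both potentials. Hence
$u_1-u_0$ equals $0$ on one ball and $\theta_1\eps$ on another, which
gives the variance bound.

If $\tau<\infty$, the ratio of the two source densities is constant on
each of these balls. On one of them it differs from $1$ by at least a
fixed multiple of $\eps$. A nonnegative Lipschitz test function supported
in that ball gives the bound for $W_1\le W_2$. Pinsker's inequality gives
the bound for the entropy.
\end{proof}

\subsection{Lines in a normal chart}
Fix a point $y$ and let $\rho=\rho_{c(\cdot,y)}$. In normal coordinates
at $y$ its density is proportional to $e^{-U}$, where
\begin{equation}\label{eq:U}
 U(p)=-\log m_y(p)+\frac{|p|^2}{2\tau},\qquad p\in I_y .
\end{equation}
We first shrink the inputs to $y$ and then flatten them in one direction.
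The second limit is that of Carlier, Galichon and
Santambrogio~\cite{CGS}. For related Euclidean tests see
\cite[Theorem~1.2]{LM} and \cite[Proposition~6.10]{HZ}.

\begin{lemma}\label{lem:lines}
Let $E\in T_yM$ be a unit vector and $a\in C_c^\infty(I_y)$. Put
$f=-\partial_Ea+a\,\partial_EU$, and regard $f$ also as a smooth function
on $M$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item Suppose $\lambda>0$, and that \eqref{eq:entcost} holds if
$\tau<\infty$ and \eqref{eq:stab} holds if $\tau=\infty$. Then
$\lambda\|a\|_{L^2(\rho)}^2\le\|f\|_{L^2(\rho)}^2$.
\item If $\tau<\infty$ and $J_\tau$ is $L$-Lipschitz, then
$\|a\|_{L^2(\rho)}\le\tau L\|\nabla f\|_{L^2(\rho)}$, where $\nabla$ is
the Riemannian gradient.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. The Euclidean limit.}
Let $\nu$ be a compactly supported probability measure on $T_yM$, and let
$\mu^\eps$ be its image under $Y\mapsto\exp_y(\eps Y)$. Write the
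potential of $\mu^\eps$ as $c(\cdot,y)-\eps\Phi^\eps$. In normal
coordinates,
\[
 \Phi^\eps(p)=\max_{Y\in\operatorname{supp}\nu}
 \bigl\{\eps^{-1}h_{y,\exp_y(\eps Y)}(p)-\psi^\eps(Y)\bigr\},
\]
where we normalize by $\min\psi^\eps=0$. These functions are uniformly
bounded because $c$ is Lipschitz. By \eqref{eq:expansion} they differ by
$O(\eps)$, locally uniformly on $I_y$, from the uniformly Lipschitz
convex functions $\max_Y\{p\cdot Y-\psi^\eps(Y)\}$. Along a subsequence
they converge to a convex function $\Phi$, and the maximizing $Y$
converges to $\nabla\Phi(p)$ at each differentiability point. The source
$\rho^\eps$ is proportional to $e^{\eps\Phi^\eps/\tau}\rho$. Hence
$(\nabla\Phi)_\#\rho=\nu$.

Apply this to two measures $\nu_0,\nu_1$, noting that
$W_2(\mu_0^\eps,\mu_1^\eps)\le(1+o(1))\eps W_2(\nu_0,\nu_1)$. In case
(i), using \eqref{eq:entvar} if $\tau<\infty$, we obtain
$\Var_\rho(\Phi_0-\Phi_1)\le W_2^2(\nu_0,\nu_1)/\lambda$. In case (ii),
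$\int f\dd\rho=0$ and Taylor's formula along an optimal coupling give
\begin{align*}
 \frac\eps\tau\int f(\Phi_0-\Phi_1)\dd\rho+o(\eps)
 &=\int f\dd(\rho_0^\eps-\rho_1^\eps)\\
 &\le\eps L\|\nabla f\|_{L^2(\rho)}W_2(\nu_0,\nu_1)+o(\eps).
\end{align*}
Let $N$ be $\lambda^{-1/2}\|f\|_{L^2(\rho)}$ in the first case and
$\tau L\|\nabla f\|_{L^2(\rho)}$ in the second. Integration by parts
gives, in both cases,
\begin{equation}\label{eq:pairing}
 \int a\,\partial_E(\Phi_0-\Phi_1)\dd\rho
 =\int f(\Phi_0-\Phi_1)\dd\rho\le N\,W_2(\nu_0,\nu_1).
\end{equation}

\emph{Step 2. Flattening the targets.}
Write $p=p'+tE$ with $p'\perp E$. For $A>\|\partial_Ea\|_\infty$, the
functions $g_0=At+a$ and $g_1=At$ increase strictly in $t$. Let $\nu_i$
be the image of $\rho$ under $p'+\delta g_i(p)E$. Then
$W_2(\nu_0,\nu_1)\le\delta\|a\|_{L^2(\rho)}$.

Write $\nabla\Phi_i=Y'+\delta ZE$ with $Y'\perp E$, so that $(Y',Z)$ has
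the same law as $(p',g_i)$. Comparing this optimal map with the map
defining $\nu_i$ gives
\[
 \frac12\int|Y'-p'|^2\dd\rho\le\delta\int t(Z-g_i)\dd\rho .
\]
As $\delta\downarrow0$, we have $Y'\to p'$ in $L^2(\rho)$. In every
limiting law of $(p,Z)$, the pair $(p',Z)$ therefore has the law of
$(p',g_i)$, and $\E[tZ]\ge\E[tg_i]$. Given $p'$, the increasing coupling
is the unique maximizer of this correlation. Thus $Z=g_i(p)$ in the
limit. Dividing \eqref{eq:pairing} by $\delta$ now yields
$\|a\|_{L^2(\rho)}^2\le N\|a\|_{L^2(\rho)}$.
\end{proof}

\subsection{The Hessian seen on a high power}
Fix $y\in M$, $\bar p\in I_y$ and a unit vector $e\in T_yM$. With $U$ as
in \eqref{eq:U}, put $q=\D^2U(\bar p)[e,e]$. We apply
Lemma~\ref{lem:lines} on $M^{2k}$ at $(y,\dots,y)$, where $U$ is replaced
by $\mathbf U(P)=\sum_iU(P_i)$. Set
\[
 \bar P=(\bar p,\dots,\bar p),\qquad
 E=(e,-e,\dots,e,-e)/\sqrt{2k}.
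\]
The alternating signs cancel the first derivative. As $k\to\infty$,
\begin{equation}\label{eq:clt}
\begin{split}
 \mathbf U(\bar P+tE)-\mathbf U(\bar P)
 &=k\Bigl[U\Bigl(\bar p+\frac{te}{\sqrt{2k}}\Bigr)
 +U\Bigl(\bar p-\frac{te}{\sqrt{2k}}\Bigr)-2U(\bar p)\Bigr]\\
 &\longrightarrow qt^2/2\qquad\text{in }C^1_{\mathrm{loc}}(\R).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:convex} shows that (i) implies (ii). By
Proposition~\ref{prop:gap}, (ii) implies (iii), and also (iv) if
$\kappa>0$.

Assume (iii), or assume (iv) and put $\tau=\infty$.
Proposition~\ref{prop:cell} gives (a). In Lemma~\ref{lem:lines}(i) take
$a(\bar P+P'+tE)=\chi(P')b(t)$, where $P'\perp E$, $b\in C_c^\infty(\R)$
and $k$ is large. The function $f$ involves no derivative of $\chi$, so
we may let $\chi^2$ concentrate at $P'=0$. Then \eqref{eq:clt} gives
\[
 \lambda\int b^2e^{-qt^2/2}\dd t
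 \le\int(b'-qtb)^2e^{-qt^2/2}\dd t
 =\int\bigl((b')^2+qb^2\bigr)e^{-qt^2/2}\dd t .
\]
Let $b_0$ be a cutoff equal to one near the origin. If $q<0$, the choice
$b=e^{qt^2/2}b_0(t/R)$ makes the middle integral tend to zero as
$R\to\infty$, while the left side has a positive limit. Hence $q\ge0$.
The choice $b=b_0(t/R)$ now gives $q\ge\lambda$. By \eqref{eq:U}, this is
condition~(b).
\end{proof}

The second bound in Lemma~\ref{lem:lines} contains transverse
derivatives, so it cannot be localized to one line. Their cost is only
polynomial in $k$, whereas a negative value of $q$ creates an
exponentially deep minimum of the density.

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
The upper bound follows from Propositions~\ref{prop:convex}
and~\ref{prop:gap}. Suppose $\CC(-1/\tau)$ fails. If (a) fails, then
$L_k(\tau)=\infty$ for $k\ge3$ by Proposition~\ref{prop:cell}. Otherwise
we can choose $y,\bar p,e$ with $q<0$. Fix $s_0,\gamma_0>0$ such that
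$\bar p+se\in I_y$ for $|s|\le2s_0$ and
\[
 U(\bar p+se)+U(\bar p-se)\le2U(\bar p)-\gamma_0
 \qquad(s_0\le|s|\le2s_0).
\]
Let $b\in C_c^\infty((-2s_0,2s_0))$ equal one on $[-s_0,s_0]$. In
orthonormal coordinates on $E^\perp$ put
$\chi(P')=\prod_j\chi_0(kP'_j)$, with a fixed nonzero
$\chi_0\in C_c^\infty((-1,1))$. All constants below are independent of
$k$. On the support of $\chi$ we have $|P'|\le Ck^{-1/2}$, and
$\int|\nabla\chi|^2\le Ck^3\int\chi^2$. Take
\[
 a(P)=\chi(P')\,b\bigl(t/\sqrt{2k}\bigr)\,e^{\mathbf U(P)},
 \qquad P=\bar P+P'+tE,
\]
so that
\[
 f(P)=-(2k)^{-1/2}\chi(P')\,b'\bigl(t/\sqrt{2k}\bigr)\,e^{\mathbf U(P)} .
\]
For large $k$, every coordinate $P_i$ stays in a fixed compact subset of
$I_y$ on the support of $a$. There the Riemannian and Euclidean metrics
are uniformly comparable and $|\nabla\mathbf U|\le C\sqrt k$. In
particular $|\mathbf U(P)-\mathbf U(P-P')|\le C$. The region $|t|\le1$
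gives a lower bound for $a$, while $f$ is supported where
$\mathbf U\le\mathbf U(\bar P)-\gamma_0k+C$. Thus
\[
 \int a^2e^{-\mathbf U}\ge C^{-1}e^{\mathbf U(\bar P)}\int\chi^2,
 \qquad
 \int|\nabla f|^2e^{-\mathbf U}
 \le Ck^3e^{\mathbf U(\bar P)-\gamma_0k}\int\chi^2 .
\]
Lemma~\ref{lem:lines}(ii) gives
$\tau^2L_{2k}(\tau)^2\ge C^{-1}k^{-3}e^{\gamma_0k}$, which proves the
last assertion of the theorem. Consequently (iii) implies $\CC(-1/\tau)$
for every $\tau$. Letting $\tau\to\infty$ gives (i).
\end{proof}

\part{Stability of Brenier Potentials}

\section{Convex restrictions of the source}
\subsection{Moving one atom}
Every convex polyhedron is a cell of some piecewise affine potential.
Moving the corresponding atom changes the potential on that cell by an
affine function, and this already bounds $S(\rho)$ from below.

\begin{lemma}\label{lem:lower}
Every absolutely continuous $\rho$ with finite second moment satisfies
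$\Lambda(\rho)\le S(\rho)$.
\end{lemma}

\begin{proof}
The closure of a convex set is a decreasing intersection of polyhedra,
and its boundary is null. It suffices to consider
$C=\bigcap_i\{x\cdot\eta_i<\alpha_i\}$, with finitely many $\eta_i\ne0$
and $\rho(C)>0$. For
$\Phi=\max\{0,\max_i(x\cdot\eta_i-\alpha_i)\}$, the measure
$(\nabla\Phi)_\#\rho$ has an atom of mass $\rho(C)$ at the origin. Move
this atom to $\eps v$, where $|v|=1$. Let $\Phi_\eps$ be a piecewise
affine Brenier potential of the new target, and let $C_\eps$ be its cell
of slope $\eps v$. By stability of optimal
maps~\cite[Corollary~5.23]{Villani}, $\rho(C\triangle C_\eps)\to0$. On
$C\cap C_\eps$ we have $\Phi_\eps-\Phi=\eps\,v\cdot x+\mathrm{const}$.
Hence
\[
 \eps^2\rho(C\cap C_\eps)\Var_{\rho_{C\cap C_\eps}}(v\cdot x)
 \le\Var_\rho(\Phi_\eps-\Phi)\le S(\rho)^2\eps^2\rho(C).
\]
Divide by $\eps^2$ and let $\eps\downarrow0$.
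\end{proof}

\subsection{Stability on every power}
\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Strong log-concavity passes to products, so sufficiency is
\cite[Theorem~1.1]{LM}; see also \cite[Theorem~6.3]{HZ}. For necessity,
Lemma~\ref{lem:lower} gives $\Lambda(\rho^{\otimes k})^2\le1/\kappa$ for
all $k$.

We first extend this covariance bound from convex sets to log-concave
weights. Let $W\ge0$ be a finite convex function on $\R^{dk}$. Take
$N=dj$ and a Lebesgue point $z_0\in\R^N$ at which the density of
$\rho^{\otimes j}$ is positive. The set
\[
 \{(x,z):|z-z_0|\le\delta(1-W(x)/N)\}
\]
is convex. Condition $\rho^{\otimes(k+j)}$ on it and let
$\delta\downarrow0$. By dominated convergence, the law of $x$ and its
second moments converge to those of the probability proportional to
$(1-W/N)_+^N\rho^{\otimes k}$. Letting $j\to\infty$ shows that the
probability proportional to $e^{-W}\rho^{\otimes k}$ has covariance at
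most $\kappa^{-1}I$.

Fix $\eps>0$, and let $e^{-U}$ be the density of the convolution of
$\rho$ with $\mathcal N(0,\eps I)$. Given $\bar p\in\R^d$ and a unit
vector $e$, define $q$, $\bar P$, $E$ and $\mathbf U$ as in
\eqref{eq:clt}. Consider a pair $(X,t)$ with law proportional to
\[
 e^{-|X-\bar P-tE|^2/(2\eps)}\,\rho^{\otimes2k}(\mathrm dX)\dd t .
\]
The marginal of $X$ has the form just considered. Given $X$, the
variable $t$ is Gaussian with mean $(X-\bar P)\cdot E$ and variance
$\eps$. Hence $\Var t\le\kappa^{-1}+\eps$. On the other hand, $t$ has an
even density proportional to $e^{-\mathbf U(\bar P+tE)}$. Conditioning on
$|t|\le R$ decreases its second moment. Let $k\to\infty$ in
\eqref{eq:clt}, and then let $R\to\infty$. We obtain $q>0$ and
$1/q\le\kappa^{-1}+\eps$. Thus $U$ is $(\kappa^{-1}+\eps)^{-1}$-strongly
convex. As $\eps\downarrow0$ the densities converge almost everywhere,
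which proves the claim.
\end{proof}

\subsection{Flat segments}
From now on $\rho=e^{-V}\mathrm dx$ is log-concave, and $D$ is the
interior of $\{V<\infty\}$. Call a segment $[x_0,x_1]\subset D$
\emph{flat} if
\[
 |V(x_1)-V(x_0)|\le\sqrt d,\qquad
 (1-t)V(x_0)+tV(x_1)-V(x_t)\le1\quad(0\le t\le1),
\]
where $x_t=(1-t)x_0+tx_1$. The threshold $\sqrt d$ is the change of $V$
that can be offset by the cross-sections of a thin cone. Such cones are
the needles of the localization method~\cite{KLS}.

\begin{lemma}\label{lem:flat}
We have $\ell(\rho)\le\Lambda(\rho)$. The length $R$ of a flat segment
satisfies
\[
 R\le13\,\Lambda(\rho),\qquad R\le26\sqrt d\,\ell(\rho).
\]
\end{lemma}

\begin{proof}
Conditioning on thin cylinders about compact segments in $D$ gives the
first assertion. Orient a flat segment so that
$b=V(x_1)-V(x_0)\in[0,\sqrt d]$, and condition on the convex set
\[
 \{x_t+z:\ 0\le t\le1,\ z\perp x_1-x_0,\ |z|\le\delta(1+bt/d)\}.
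\]
As $\delta\downarrow0$, the density of $t$ becomes proportional to
$e^{-V(x_t)}(1+bt/d)^{d-1}$. The function $V(x_t)-bt$ has oscillation at
most one, and
\[
 0\le bt-(d-1)\log(1+bt/d)\le\frac bd+\frac{b^2}{2d}\le\frac32 .
\]
The limiting density is therefore at least $e^{-5/2}$ on $[0,1]$. This
gives $\Lambda(\rho)^2\ge e^{-5/2}R^2/12$, and hence
$R\le13\Lambda(\rho)$.

On a subsegment of length $R/\sqrt d$, the oscillation of $V$ is at most
two. Slide it along its line until it contains a minimum point of $V$ on
that line. By convexity the oscillation does not increase. The normalized
restriction of $\rho$ to the line thus has density at most
$e^2\sqrt d/R$, and variance at least $R^2/(12e^4d)$. This proves the
last bound.
\end{proof}

\section{A weight for the Bochner identity}
Suppose for now that $V$ is smooth and convex near the closure of a
smooth bounded convex domain $\Omega$, and let $\rho$ be proportional to
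$e^{-V}$ on $\Omega$. Let $\Phi$ be smooth near $\overline\Omega$ with
$H=\D^2\Phi\succ0$. Following~\cite{HZ}, call a smooth field
$X=H^{-1}\nabla u$ tangent to $\partial\Omega$ \emph{compatible}, and put
\[
 g=-\diver X+\nabla V\cdot X .
\]
We use three results from that paper. First, by \cite[Theorem~1.3]{HZ},
$S(\rho)$ is the least constant in
$\|X\|_{L^2(\rho)}\le S\|g\|_{L^2(\rho)}$ over all $\Phi$ and all
compatible fields. Smooth data $g$ are dense and give smooth fields, so
these suffice. Second, $H\D X$ is symmetric, and therefore
\cite[Lemma~2.1]{HZ}
\begin{equation}\label{eq:trace}
 \tr((\D X)^2)\ge(\diver X)^2/d .
\end{equation}
Third, for smooth $\omega\ge0$ the boundary term in the weighted Bochner
identity \cite[(2.5)]{HZ} is nonnegative, so
\begin{equation}\label{eq:bochner}
 \int\omega g^2\dd\rho\ge\int\Bigl(\omega\tr((\D X)^2)
 +(\omega\D^2V-\D^2\omega)[X,X]+2g\,\nabla\omega\cdot X\Bigr)\dd\rho .
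\end{equation}

The constant weight controls the matrix
\[
 \Gamma=3\,\D^2V+\frac2d\,\nabla V\otimes\nabla V .
\]
Indeed, for $\omega=1$ the last two inequalities bound
$\int(\D^2V[X,X]+(\diver X)^2/d)\dd\rho$ by $\|g\|^2_{L^2(\rho)}$. Since
$(\nabla V\cdot X)^2\le2(\diver X)^2+2g^2$, we obtain
\begin{equation}\label{eq:Gamma}
 \int\Gamma[X,X]\dd\rho\le8\int g^2\dd\rho .
\end{equation}
The matrix $\Gamma$ may vanish on large sets. We show that, in the
absence of long flat segments, subtracting the Hessian of a bounded
function makes it uniformly positive.

\begin{lemma}\label{lem:weight}
Let $\Omega'$ be a bounded convex domain with $\Omega\Subset\Omega'$.
Suppose $V$ is smooth and convex near $\overline{\Omega'}$, and that
$\overline{\Omega'}$ contains no flat segment of length $R$. For every
$R'>R$ there is $w\in C^\infty(\overline\Omega)$ with
\[
 -\tfrac12\le w\le0,\qquad\Gamma-\D^2w\succeq(R')^{-2}I .
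\]
\end{lemma}

\begin{proof}
For $x,z\in\overline{\Omega'}$ put
\[
 Q_z(x)=\bigl[V(x)-V(z)-\nabla V(z)\cdot(x-z)\bigr]
 +\frac{(V(x)-V(z))^2}d-\frac{|x-z|^2}{2R^2},
\]
and let $w_0(x)$ be the minimum of $Q_z(x)$ over
$z\in\overline{\Omega'}$ with $|x-z|\le R$. The first two terms are
nonnegative and $Q_x(x)=0$, so $-1/2\le w_0\le0$.

The first term bounds the excess of the chord over $V$ on $[z,x]$. If
$|x-z|=R$, this segment is not flat, so one of the first two terms
exceeds one and $Q_z(x)>1/2$. By uniform continuity there is $r>0$ such
that every minimizer has $|x-z|<R-2r$. For $|x-x_0|<r$, the value
$w_0(x)$ is therefore the minimum of $Q_z(x)$ over the fixed compact set
$\overline{\Omega'}\cap\overline B(x_0,R-r)$. Thus $w_0$ is locally
semiconcave.

At a minimizer $z$ we have $(V(x)-V(z))^2\le d/2$. Wherever $w_0$ has a
Hessian, it follows that
\[
 \D^2w_0\preceq\D^2Q_z
 =\Bigl(1+\frac{2(V(x)-V(z))}d\Bigr)\D^2V
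 +\frac2d\nabla V\otimes\nabla V-\frac I{R^2}
 \preceq\Gamma-\frac I{R^2}.
\]
The singular part of $\D^2w_0$ is nonpositive, so the inequality
$\D^2w_0\preceq\Gamma-R^{-2}I$ holds in distributions on $\Omega'$. Since
$\Gamma$ is continuous, a sufficiently fine mollification of $w_0$ has
the required properties.
\end{proof}

\begin{proposition}\label{prop:upper}
If a log-concave probability density $\rho$ on $\R^d$ has no flat segment
of length $R$, then $S(\rho)\le\sqrt{19}\,R$.
\end{proposition}

\begin{proof}
\emph{The smooth case.}
Assume the hypotheses of Lemma~\ref{lem:weight}. To absorb the mixed term
in \eqref{eq:bochner}, we take a concave function of $w$ as the weight,
\[
 \omega=\tfrac34+w-w^2\in[0,\tfrac34].
\]
Since $1\le1-2w\le2$ and $\Gamma\succeq0$,
\[
 -\D^2\omega=-(1-2w)\D^2w+2\nabla w\otimes\nabla w
 \succeq(R')^{-2}I-2\Gamma+2\nabla w\otimes\nabla w .
\]
Also $2|g\,\nabla\omega\cdot X|\le2g^2+2(\nabla w\cdot X)^2$. Insert both
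bounds in \eqref{eq:bochner}, and drop the nonnegative terms containing
$\tr((\D X)^2)$ and $\D^2V$. The squares of $\nabla w\cdot X$ cancel, and
\eqref{eq:Gamma} gives
\[
 (R')^{-2}\int|X|^2\dd\rho
 \le\frac{11}4\int g^2\dd\rho+2\int\Gamma[X,X]\dd\rho
 \le19\int g^2\dd\rho .
\]
Letting $R'\downarrow R$ bounds the stability constant on $\Omega$ by
$\sqrt{19}\,R$.

\emph{Approximation.}
Exhaust $D$ by smooth bounded convex domains
$\Omega_j\Subset\Omega_j'\Subset D$. Let $V_j$ be a symmetric
mollification of $V$ with $V\le V_j\le V+1/j$ on
$\overline{\Omega_j'}$. If the mollification is fine enough, $V_j$ has no
flat segment of length $R$ in $\overline{\Omega_j'}$. Otherwise a limit
of such segments would be flat for $V$. The smooth case therefore applies
to the probability $\rho_j$ proportional to $e^{-V_j}$ on $\Omega_j$.

Keep the two convex functions $\Phi_0,\Phi_1$ fixed. They are Lipschitz
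on $\Omega_j$ and are the Brenier potentials from $\rho_j$ to the images
of $\rho_j$ under their gradients. The densities of $\rho_j$ converge
almost everywhere to $e^{-V}$ and are eventually bounded by $2e^{-V}$.
Hence $(\nabla\Phi_i)_\#\rho_j\to(\nabla\Phi_i)_\#\rho$ in $W_2$. Fatou's
lemma in the double-integral formula for the variance proves the estimate
for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logconcave}]
The lower bounds follow from Lemmas~\ref{lem:lower} and~\ref{lem:flat}.
By Lemma~\ref{lem:flat}, Proposition~\ref{prop:upper} applies to every
$R>13\Lambda(\rho)$ and to every $R>26\sqrt d\,\ell(\rho)$. Since
$13\sqrt{19}<60$ and $26\sqrt{19}<120$, the upper bounds follow.
\end{proof}

The proof also gives a description in terms of the density alone. If
$R_*$ is the supremum of the lengths of flat segments, then
\begin{equation}\label{eq:flatformula}
 R_*/13\le S(\rho)\le\sqrt{19}\,R_* .
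\end{equation}
For the uniform measure on a convex body every interior segment is flat,
so $S(\rho)$ is comparable to the diameter in every dimension.

\begin{example}\label{ex:sharp}
Let $\rho$ be proportional to $e^{-x_1}$ on
$(0,\infty)\times(0,d^{-1/2})^{d-1}$. A segment of length $\sqrt d$
parallel to the first axis is flat, so $S(\rho)\ge\sqrt d/13$ by
\eqref{eq:flatformula}. Now consider a line with unit direction $v$. If
$|v_1|\ge1/2$, the restriction is a truncated exponential law of rate at
least $1/2$. Otherwise it is supported on an interval of length at most
two. Thus $\ell(\rho)\le2$, and the order $\sqrt d$ in
Theorem~\ref{thm:logconcave} cannot be improved.
\end{example}

\end{document}
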